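# $T\bar T$ deformed YM$_2$ on every closed surface: finiteness, positivity and large $N$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the sign of the coupling that bounds the spectrum, the representation sum of $T\bar T$ deformed two dimensional Yang–Mills theory usually diverges. We construct the finite partition function for every compact connected gauge group and every genus, classify its ambiguities, and determine exactly when it can be positive. For $U(N)$ on the sphere we compute the large $N$ asymptotics of the known exact solution. It grows like $N^{N^2/2}$, so it does not follow the phase diagram proposed for it. We then show that no solution of the flow equation with the sphere as initial condition has a 't Hooft limit at all areas. At genus $g\ge1$ the $1/N$ expansion survives to all orders, and the deformation acts as a contact interaction between the branch points of the string.

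## 1 Introduction

The $T\bar T$ deformation [1,2] is an irrelevant flow of two dimensional field theories that stays under analytic control. One way to define it on a curved surface [3,4] is to integrate the undeformed partition function over frame fields $e$, with a Gaussian weight centred on the physical frame $f$:
$$Z[f]=\int\mathcal De\,\exp\Big[-\frac1\mu\int(e-f)^+\wedge(e-f)^-\Big]Z_0[e].\tag{1.1}$$
Ireland and Shyam [5] applied this to Yang–Mills theory on a surface of area $A$ and Euler characteristic $\chi=2-2g$, where
$$Z_0(A)=\sum_Rd_R^{\chi}\,e^{-AE_R},\qquad E_R=\frac{\lambda C_2(R)}{2N},\qquad d_R=\dim R .$$
Doing the Gaussian integral one representation at a time, they obtained
$$Z=\sum_Rd_R^\chi\,e^{-A\varepsilon(E_R)},\qquad\varepsilon(E)=\frac E{1+\mu E},\tag{1.2}$$
each term of which obeys the flow equation
$$\partial_\mu Z=A\,\partial_A^2Z.\tag{1.3}$$

We take $\mu>0$ throughout. The Boltzmann factors in (1.2) then tend to $e^{-A/\mu}$ rather than to zero. The sum therefore diverges on the sphere and the torus, and for $U(N)$ it diverges at every genus. In this article we replace it by a finite expression and work out the consequences.

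1. For every compact connected group $G$ and every genus, the finite versions of (1.2) form an explicit family with finitely many constants, Eq. (2.8).
2. A nonnegative solution of (1.3) with initial value $Z_0$ exists if and only if $Z_0$ is integrable at zero area. This excludes every nonabelian group on the sphere.
3. For $U(N)$ on the sphere with $\lambda=1$ and $\mu=\kappa/N^2$, the zeta regularised partition function satisfies
$$\log Z=\frac{N^2}2\log\frac N{4\pi^2}+\Big(\frac14-\frac A\kappa\Big)N^2+\frac{4\pi\sqrt A}\kappa N^{3/2}+O(N\log N)$$
for all $A,\kappa>0$. Eq. (3.8) gives $Z$ itself up to a factor $1+o(1)$.
4. In the same limit, every solution of (1.3) with the sphere as initial value either grows faster than $e^{O(N^2)}$ or changes sign.
5. For $g\ge1$ the deformation can be expanded to all orders in $1/N$, Eq. (3.13), with the worldsheet rule (3.14).

The only input we take from (1.1) is its value on a single representation, as computed in [5]. The rest concerns ordinary sums and integrals.

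### Comparison to earlier work

The dressed energies are due to [6], and the flow equation on flat backgrounds to [7]. The most complete treatment of the divergence is by Griguolo, Panerai, Papalini and Seminara. They solved (1.3) flux sector by flux sector for $U(1)$ [8] and for $U(N)$ on the sphere [9], and found that subtractions proportional to $e^{-A/\mu}$ make the sum finite. The idea of subtracting is theirs. They left open the extension to other groups and topologies, and whether the subtractions can be reconciled with gluing. Section 2 addresses both questions.

The deformed Douglas–Kazakov transition [10] was studied in [11,12,13]. In [13] the free energy is assumed to have an expansion in $1/N^2$. For our sign of $\mu$ this gives weak and strong coupling phases, a second order line, and an unexplored "mixed" phase. We show in section 3 that the assumption fails for the exact solution of [9], and that no other solution satisfies it at all areas. The opposite sign is not affected. The fate of the Gross–Taylor string [14] was left open in [5], and for the torus in [13].

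Several tools are borrowed. The kernel of section 2.1 is the transition law of Feller's branching diffusion [15], and kernels for deformed Hamiltonians appear in [16]. The positivity argument is modelled on Widder's for the heat equation [17]. The one-instanton formula is that of Gross and Matytsin [18].

## 2 2D Yang–Mills at finite $N$

Here $G$ is any nontrivial compact connected Lie group, and the $E_R$ are the eigenvalues of a bi-invariant Laplacian on it. The surface is closed and orientable. A prime on a sum omits the trivial representation, which is the only one with $E_R=0$.

### 2.1 The transformation as an average over areas

Write $-A\varepsilon=-A/\mu+A/\big(\mu(1+\mu E)\big)$ and expand the exponential of the second term. This gives
$$e^{-A\varepsilon(E)}=e^{-A/\mu}+\int_0^\infty p(A,t)\,e^{-tE}\,dt,\tag{2.1}$$
$$p(A,t)=\frac A{\mu^2}e^{-\frac{A+t}\mu}\sum_{k\ge0}\frac{(At/\mu^2)^k}{k!\,(k+1)!}=\frac1\mu\sqrt{\frac At}\,e^{-\frac{A+t}\mu}I_1\Big(\frac{2\sqrt{At}}\mu\Big).\tag{2.2}$$
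So (1.1) is an average over the area $t$ of the frame $e$. The probability law is $e^{-A/\mu}\delta_0+p\,dt$, with mean $A$ and variance $2\mu A$. The function $p$ is entire in $t$, and
$$|p(A,t)|\le\frac A{\mu^2}\exp\frac{-A-\operatorname{Re}t+2\sqrt{A|t|}}\mu.\tag{2.3}$$

A second useful form is
$$e^{-A\varepsilon(E)}=\exp\Big(-\frac A{\mu+1/E}\Big).$$
Every Boltzmann factor is thus a translate in $\mu$ of the single solution $e^{-A/\mu}$ of (1.3). Define
$$\psi_k(A,\mu)=\frac1{k!}\,\partial_\mu^k\,e^{-A/\mu}.$$
Each $\psi_k$ solves (1.3), and equals $e^{-A/\mu}$ times a polynomial in $A$ of degree exactly $k$. Cauchy's estimate on the circle of radius $\mu/2$ about $\mu$ gives
$$|\psi_k(A,\mu)|\le(2/\mu)^k\,e^{-2A/(3\mu)}.\tag{2.4}$$
Comparing the large $E$ expansions of the two sides of (2.1), we find
$$p(A,t)=\sum_{k\ge1}\psi_k\,\frac{t^{k-1}}{(k-1)!}.\tag{2.5}$$
In particular $p$ solves (1.3) for each $t$.

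The divergence of (1.2) comes from frames of vanishing area. As $t\to0$, $Z_0(t)$ lies between two positive multiples of $t^{-\nu}$, where
$$2\nu=\begin{cases}\dim G,&g=0,\\ \operatorname{rank}G,&g=1,\\ \dim(\text{centre of }G),&g\ge2.\end{cases}\tag{2.6}$$
For $g=0$ this is Weyl's law on $G$. For $g=1$ it is a count of lattice points in the Weyl chamber. For $g\ge2$, Weyl's dimension formula gives $d_R\ge\prod_j(1+n_j)$ in terms of the Dynkin labels, so the sum over the labels converges even at $t=0$. At fixed labels, what remains is a Gaussian sum over a translate of the lattice of one dimensional characters, whose rank is the dimension of the centre.

Set $K=0$ if $\nu=0$, and $K=\lfloor\nu\rfloor+1$ otherwise. By (2.6), $K$ is the least nonnegative integer at which
$$\zeta(s)={\sum_R}'d_R^\chi E_R^{-s}=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}\big(Z_0(t)-1\big)\,dt$$
converges as a sum.

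### 2.2 A finite partition function

We want a solution of the flow equation with the same spectrum as (1.2), except possibly at the accumulation point $\varepsilon=1/\mu$. The operator $\partial_A+1/\mu$ multiplies each term of (1.2) by $1/\big(\mu(1+\mu E_R)\big)$, so $K$ applications of it make the sum converge. We call a smooth solution of (1.3) on $A,\mu>0$ a *completion* if
$$\Big(\partial_A+\frac1\mu\Big)^KZ=\sum_R\frac{d_R^\chi\,e^{-A\varepsilon(E_R)}}{\mu^K(1+\mu E_R)^K}.\tag{2.7}$$

To construct one, consider the Taylor remainder
$$r_K(E)=\exp\Big(-\frac A{\mu+1/E}\Big)-\sum_{k<K}\psi_k\,E^{-k}.$$
Extended by zero at $\mu=0$, the function $e^{-A/\mu}$ is smooth on $A>0$, $\mu\ge0$. Each of its derivatives is bounded when $A$ stays in a compact set. By Taylor's theorem, every derivative of $r_K$ is then $O(E^{-K})$, uniformly in $\mu\ge0$.

It follows that $1+\sum'd_R^\chi\,r_K(E_R)$ converges with all its derivatives, and solves (1.3). It equals $Z_0$ at $\mu=0$, where the $\psi_k$ vanish. It obeys (2.7), because $(\partial_A+1/\mu)^K$ annihilates $\psi_k$ for $k<K$.

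Conversely, by (2.7) two completions differ by $e^{-A/\mu}$ times a polynomial in $A$ of degree below $K$. The difference is thus $\sum_{k<K}c_k(\mu)\psi_k$. Eq. (1.3) gives $\sum_kc_k'(\mu)\psi_k=0$, so the $c_k$ are constants. We have proved:

**Result 1.** *For every $G$ and every genus, the completions are exactly*
$$Z=1+{\sum_R}'d_R^\chi\Big[e^{-\frac{AE_R}{1+\mu E_R}}-\sum_{k<K}\frac{\psi_k}{E_R^k}\Big]+\sum_{k<K}c_k\,\psi_k,\tag{2.8}$$
*with arbitrary real constants $c_k$. Each is smooth down to $\mu=0$, where it equals $Z_0$.*

For semisimple $G$ and $g\ge2$ there are no constants, and (2.8) is (1.2). In all other cases $K\ge1$, and we can return to the integral transformation. Let $p_K$ be the part of (2.5) with $1\le k<K$. Then $r_K(E)=\int_0^\infty(p-p_K)e^{-tE}dt$ and $1=\psi_0+\int_0^\infty p\,dt$. For any $t_0>0$ this gives
$$Z=\int_0^\infty\big[p-\mathbf 1_{t<t_0}\,p_K\big]Z_0(t)\,dt+\sum_{k<K}\tilde c_k\psi_k,\tag{2.9}$$
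where the differences $\tilde c_k-c_k$ do not depend on $A$ or $\mu$.

For $g\le1$ there is a canonical choice of constants. In this case $Z_0(t)$ has a small $t$ expansion in powers of $\sqrt t$: it is a heat trace for $g=0$, and Poisson summation applies for $g=1$. Let $b$ be the constant term of this expansion. Let $\mathrm{FP}$ denote Hadamard's finite part at $t=0$, with $t$ in units of $1/\lambda$. We choose
$$c_0=b-1,\qquad c_k=\mathrm{FP}\!\int_0^\infty\frac{t^{k-1}}{(k-1)!}\,(Z_0-1)\,dt\quad(k\ge1).\tag{2.10}$$
This means $c_k=\zeta(k)$ wherever the continuation of $\zeta$ is regular. The resulting *canonical completion* is
$$Z=b\,e^{-A/\mu}+\mathrm{FP}\!\int_0^\infty p(A,t)\,Z_0(t)\,dt.\tag{2.11}$$

For $U(1)$ we get $\sum_n\big(e^{-A\varepsilon(E_n)}-e^{-A/\mu}\big)$, the result of [8]. We now check that (2.11) also contains the sphere solution of [9], which is recorded for odd $N$ in Eq. (3.11) of [13].

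Set $\lambda=1$. The parameters of [13] are $\alpha=A$ and $\tau=-\mu N^2/2$. Put
$$\gamma=\frac{N^2-1}{24},\qquad\beta=\frac1\mu-\gamma,\qquad W=-\frac A{\mu^2\beta},\qquad X=\frac{\gamma A}{\mu\beta}.$$
Their flux sectors are defined for $\beta>0$, and their variable $Y$ is $-\beta$. Integrating (2.2) term by term and using Kummer's transformation gives, for $\operatorname{Re}a<1$,
$$\mathcal J(a)=\int_0^\infty p\,e^{\gamma t}t^{-a}dt=-W\beta^ae^X\,\Gamma(1-a)\,{}_1F_1(1+a;2;W).$$
The undeformed sector of flux $\mathbf m\in\mathbb Z^N$ is $C_Ne^{\gamma t}t^{-N^2/2}w_{\mathbf m}(t)$, with $C_N$ given in (3.1) below. Here $w_{\mathbf 0}=1$, and in general $w_{\mathbf m}$ is a polynomial in $1/t$ times $e^{-2\pi^2N|\mathbf m|^2/t}$.

For odd $N$ we have $b=0$, and zero flux contributes the continued value $C_N\mathcal J(N^2/2)$. For $\mathbf m\ne0$, write $\int_0^\infty t^{s-1}w_{\mathbf m}\,dt=\Gamma(-s)q_{\mathbf m,s}$, where $q_{\mathbf m,s}$ is entire in $s$. The contribution to (2.11) is
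$$C_N\int\frac{ds}{2\pi i}\,\Gamma(-s)\,q_{\mathbf m,s}\,\mathcal J\big(s+\tfrac{N^2}2\big),$$
along a vertical line to the left of all poles. The two Gamma functions decay factorially, so we may close to the right. The poles lie at $s=0,1,\dots$ and at $s+N^2/2=1,2,\dots$, and their residues sum to
$$-\pi C_NWe^X\sum_s\frac{(-1)^{2s}\,q_{\mathbf m,s}\,\beta^{s+N^2/2}}{\Gamma(s+1)\,\Gamma(s+N^2/2)}\;{}_1F_1\big(\tfrac{N^2}2+s+1;2;W\big).$$
This is the formula of [13], whose coefficients $p_{\mathbf m,s}$ are our $q_{\mathbf m,s}$. The sum over $\mathbf m\neq0$ converges absolutely under the $t$ integral, so the two partition functions agree.

### 2.3 The flow equation and positivity

We next ask whether any solution of the flow equation is positive, whether or not it is a completion. Let $Z\ge0$ be a classical solution of (1.3) on $A>0$, $0<\mu\le\mu_0$, continuous at $\mu=0$ with value $Z_0$.

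Take a continuous $\varphi$ with compact support in $(0,\infty)$ and $0\le\varphi\le Z_0$, and let $v=\int p\,\varphi\,dt$. Then $v$ solves (1.3). It tends to $\varphi$ locally uniformly as $\mu\to0$, because the variance $2\mu A$ goes to zero. By (2.3), $v\to0$ as $A\to0$ and as $A\to\infty$, uniformly in $\mu\le\mu_0$.

The maximum principle on $[\delta,L]\times[0,\mu_0]$ bounds $Z-v$ from below by minus the largest value of $v$ on the sides $A=\delta$ and $A=L$. Letting $\delta\to0$ and $L\to\infty$ gives $Z\ge v$. Letting $\varphi$ increase to $Z_0$ then gives
$$Z(A,\mu)\ge\int_0^\infty p(A,t)\,Z_0(t)\,dt .$$
Since $p(A,0)>0$, the right side is finite only if $\nu<1$.

Conversely, suppose $\nu<1$. Either $K=0$ and (1.2) converges, or $K=1$ and (2.9) is positive for $\tilde c_0\ge0$. Hence:

**Result 2.** *For any $\mu_0>0$, the flow equation has a nonnegative solution on $A>0$, $0\le\mu\le\mu_0$ with initial value $Z_0$ if and only if $\nu<1$. There is none on the sphere if $\dim G\ge2$, none on the torus if $\operatorname{rank}G\ge2$, and none at $g\ge2$ if the centre has dimension at least two.*

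A unitary gluing law would make the sphere the squared norm of a disc state, and the torus the trace of a positive operator. For nonabelian groups, the conflict with gluing noticed in [9] therefore cannot be resolved unitarily by any choice of nonperturbative terms.

## 3 Large $N$ and the string expansion

From now on $G=U(N)$, $\lambda=1$ and $\mu=\kappa/N^2$, with $A,\kappa>0$ fixed. This is the scaling of [11,13], with $\kappa=-2\tau$.

### 3.1 The sphere

We first need control of $Z_0$ at small area, uniformly in $N$. In terms of shifted weights $h_i\in\mathbb Z+\frac{N-1}2$, $Z_0(t)$ is proportional to
$$e^{\gamma t}\sum_h\prod_{i<j}(h_i-h_j)^2\,e^{-t|h|^2/(2N)}.$$
Replacing the sum by an integral gives the zero flux sector
$$z_0(t)=C_Ne^{\gamma t}t^{-N^2/2},\qquad C_N=\frac{(2\pi)^{N/2}N^{N^2/2}}{\prod_{j<N}j!}=(1+o(1))\,N^{1/12}e^{3N^2/4-\zeta_{\rm Riem}'(-1)}.\tag{3.1}$$

Write the Vandermonde factor in terms of Hermite functions, and apply Andréief's identity followed by Poisson summation. With $x=4\pi^2N/t$, the result is
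$$\frac{Z_0}{z_0}=\det(1+M),\qquad M=\sum_{m\ne0}(-1)^{(N-1)m}\,\Pi\,e^{im\sqrt x\,(a+a^\dagger)}\,\Pi .$$
Here $a$ is an oscillator lowering operator, and $\Pi$ projects on its lowest $N$ levels.

The operator $a$ preserves these levels and has norm at most $\sqrt N$ on them. Normal ordering therefore bounds the norm of the $m$th term by $\exp\big(-m^2x/2+2|m|\sqrt{Nx}\big)$. For $x\ge1600N$ this is at most $e^{-9m^2x/20}$, so the trace norm obeys $\|M\|_1\le3Ne^{-9x/20}\le1$. Consequently
$$|\det(1+M)-1-\operatorname{tr}M|\le e^{\|M\|_1}-1-\|M\|_1\le9N^2e^{-9x/10}.$$

The terms with $|m|\ge2$ contribute at most $3Ne^{-9x/5}$ to the trace. The terms $m=\pm1$ contribute $2e^{-x/2}\mathcal L(x)$, where [18]
$$\mathcal L(x)=(-1)^{N-1}L^1_{N-1}(x)=\frac1{(N-1)!}\prod_{i=1}^{N-1}(x-x_i).\tag{3.2}$$
The zeros $x_i$ of this Laguerre polynomial lie in $(0,4N)$ [21] and sum to $N(N-1)$. In particular $\mathcal L\ge1$ for $x\ge1600N$. We conclude that, uniformly for $t\le\pi^2/400$,
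$$Z_0-z_0=2z_0\,e^{-x/2}\mathcal L(x)\big(1+O(e^{-N})\big),\tag{3.3}$$
and that $z_0\le Z_0\le2z_0$ there for large $N$.

Now fix $t_0\le\min(\pi^2/400,\,A/50)$ and split (2.11) as $Z=Z_>+Z_<+Z_{\rm inst}$, with
$$Z_>=\int_{t_0}^\infty pZ_0\,dt,\qquad Z_<=b\psi_0+\mathrm{FP}\!\int_0^{t_0}p\,z_0\,dt,\qquad Z_{\rm inst}=\int_0^{t_0}p\,(Z_0-z_0)\,dt .$$
Since $Z_0$ is decreasing, $0\le Z_>\le Z_0(t_0)=e^{O(N^2)}$.

On the circle $|t|=2t_0$, Eq. (2.3) gives
$$|p|\le A\mu^{-2}e^{-0.56A/\mu}\le\text{const}\cdot e^{-A/(2\mu)}.\tag{3.4}$$
The $j$th Taylor coefficient of $p\,e^{\gamma t}$ is therefore at most $\text{const}\cdot e^{2\gamma t_0-A/(2\mu)}(2t_0)^{-j}$. We integrate term by term against $t^{-N^2/2}$, and use $0\le b\le C_Ne^\gamma$. This yields
$$|Z_<|\le e^{N^2(C-A/(2\kappa))},\tag{3.5}$$
where $C$ depends only on $A$ and $t_0$.

It remains to evaluate $Z_{\rm inst}$. The instanton weight $e^{-2\pi^2N/t}$ overcomes the growth $t^{-N^2/2}$ only at $t\sim1/N$. We therefore put $x=N^2y$, so that $t=4\pi^2/(Ny)$.

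Using $p\le A/\mu^2$ and $\mathcal L\le x^{N-1}/(N-1)!$, the integrand in $y$ is at most
$$N^{N^2/2}\,e^{O(N^2)}\,y^{N-3}\,e^{N^2(\log y-y)/2}.$$
Given any $B$, we can thus fix $L$ so that the region $y\notin[1/L,L]$ contributes less than $N^{N^2/2}e^{-BN^2}$. On $[1/L,L]$ the following hold uniformly, up to factors $1+o(1)$:
$$p\simeq\frac{A^{1/4}\,e^{-(\sqrt A-\sqrt t)^2/\mu}}{t^{3/4}\sqrt{4\pi\mu}},\qquad\mathcal L\simeq\frac{x^{N-1}e^{-1/y}}{(N-1)!},\qquad e^{\gamma t}\simeq e^{\pi^2N/(6y)}.$$
The first is the large argument form of $I_1$, and the second follows from (3.2). Collecting factors,
$$Z_{\rm inst}\simeq\frac{2C_NA^{1/4}N^{2N-1}e^{-AN^2/\kappa}}{(N-1)!\,\sqrt{4\pi\kappa}}\Big(\frac N{4\pi^2}\Big)^{\frac{N^2}2-\frac14}\int_{1/L}^Ly^{-9/4}e^{-1/y}\,e^{\Phi(y)}\,dy,\tag{3.6}$$
$$\Phi(y)=\frac{N^2}2(\log y-y)+\frac{4\pi\sqrt A}\kappa\,\frac{N^{3/2}}{\sqrt y}+N\Big[\log y+\Big(\frac{\pi^2}6-\frac{4\pi^2}\kappa\Big)\frac1y\Big].\tag{3.7}$$

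On $[1/L,L]$, $\Phi/N^2$ converges with its derivatives to $(\log y-y)/2$. So $\Phi$ has a unique maximum $\Phi_*$ there, at $y=1+O(N^{-1/2})$. Laplace's method gives $e^{\Phi_*-1}\sqrt{4\pi}/N$ for the integral in (3.6). The result is $N^{N^2/2}e^{O(N^2)}$, which overwhelms $Z_>$ and $Z_<$. With (3.1) and Stirling's formula we arrive at:

**Result 3.** *For all $A,\kappa>0$, the canonical partition function on the sphere satisfies*
$$Z=(2+o(1))\,e^{-1-\zeta_{\rm Riem}'(-1)}\,\frac{A^{1/4}}{\sqrt\kappa}\,N^{N-5/3}\Big(\frac N{4\pi^2}\Big)^{N^2/2}e^{(3/4-A/\kappa)N^2+N+\Phi_*},\tag{3.8}$$
*where*
$$\Phi_*=-\frac{N^2}2+\frac{4\pi\sqrt A}\kappa N^{3/2}+\Big(\frac{\pi^2}6-\frac{4\pi^2}\kappa+\frac{4\pi^2A}{\kappa^2}\Big)N+O(\sqrt N).$$

As a check, $F=\log Z$ must obey $\partial_\kappa F=AN^{-2}\big(F_A^2+F_{AA}\big)$. With the terms displayed, both sides equal
$$\frac A{\kappa^2}N^2-\frac{4\pi\sqrt A}{\kappa^2}N^{3/2}+\Big(\frac{4\pi^2}{\kappa^2}-\frac{8\pi^2A}{\kappa^3}\Big)N+O(\sqrt N).$$

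One analytic formula covers the whole quadrant, including the mixed region of [13], and none of the critical lines appears in it. The dominant term carries the factor $e^{-AN^2/\kappa}$, which makes it invisible in perturbation theory in $\kappa$. Its coefficient, however, is of order $N^{N^2/2}$, so it wins at every fixed $\kappa>0$.

### 3.2 Fate of the 't Hooft limit

The growth in (3.8) can be removed by changing the constants $c_k$. We first exhibit such a choice, and then show that any such choice has a price.

Take (2.9) with $\tilde c_k=0$ and a fixed $t_0\le\pi^2/400$, and let $A\ge50t_0$. For $t<t_0$,
$$|p-p_K|\le2\Big(\frac t{2t_0}\Big)^{K-1}\max_{|t'|=2t_0}|p(A,t')|.$$
We also have $Z_0\le2z_0$ there, and $K-1-N^2/2\ge-\frac12$. By (3.4), the integral over $(0,t_0)$ obeys a bound of the form (3.5). For small $\kappa$ it is negligible against $Z_>\ge1-o(1)$.

The limit $F_0(t)=\lim N^{-2}\log Z_0(t)$ exists and is $C^2$ on $t>0$ [19, Theorem 1.1]. The convergence is locally uniform, by monotonicity. Laplace's method applied to $Z_>$ therefore gives, for small $\kappa$,
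$$\lim_{N\to\infty}\frac{\log Z}{N^2}=\max_{t\ge t_0}\Big[F_0(t)-\frac{(\sqrt A-\sqrt t)^2}\kappa\Big].\tag{3.9}$$
The stationarity condition $\sqrt A=\sqrt t-\kappa\sqrt t\,F_0'(t)$ is the characteristic equation of [13]. The free energy found there is thus realised in this region, but by a completion different from that of [9].

Now let $Z$ be an arbitrary classical solution of (1.3), continuous at zero coupling, with the sphere as initial value. Fix a point $(A,\mu)$ with $\mu=\kappa/N^2$, and use coordinates $(\xi^2,\mu')$ for area and coupling. The function $\tilde Z=Z/\sqrt\xi$ obeys
$$\partial_{\mu'}\tilde Z=\frac14\,\partial_\xi^2\tilde Z-\frac3{16\xi^2}\,\tilde Z .$$
Choose $0<\xi_0<\min(\sqrt A,\pi/30)$, set $v=(\sqrt A-\xi_0)/\mu$, and consider the strip
$$|\xi-\xi_0-v\mu'|\le\xi_0/2,\qquad0\le\mu'\le\mu .$$
In terms of area and $N^2\mu'$, this is a compact region independent of $N$. With $\Lambda=(\pi^2+3)/(4\xi_0^2)$, define
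$$\phi=e^{-2v(\xi-\xi_0)+(v^2-\Lambda)\mu'}\cos\frac{\pi(\xi-\xi_0-v\mu')}{\xi_0}.$$
Direct differentiation gives $\partial_{\mu'}\phi=\frac14\partial_\xi^2\phi-\frac3{4\xi_0^2}\phi$. Since $\xi\ge\xi_0/2$ and $\phi\ge0$ on the strip, $\phi$ is a subsolution. It vanishes on the two sides and is at most $e^{v\xi_0}$ at $\mu'=0$. At the point $(A,\mu)$ it equals $e^{-(v^2+\Lambda)\mu}$.

Suppose that $Z\ge0$ on the strip. The maximum principle, together with $v\xi_0+v^2\mu\le A/\mu$, gives
$$Z(A,\mu)\ge A^{1/4}\big(\tfrac32\xi_0\big)^{-1/2}\,Z_0\big(\tfrac94\xi_0^2\big)\,e^{-A/\mu-\Lambda\mu}.$$
For large $N$ we have $Z_0(\frac94\xi_0^2)\ge z_0(\frac94\xi_0^2)\ge(\frac32\xi_0)^{-N^2}$. Hence
$$N^{-2}\log Z(A,\mu)\ge-\log\big(\tfrac32\xi_0\big)-A/\kappa-o(1).$$
The right side can be made as large as we please by taking $\xi_0$ small. This proves:

**Result 4.** *For each $N$, let $Z_N$ be any solution of the flow equation on $A>0$, $0\le\kappa\le\kappa_0$, with the $U(N)$ sphere partition function as initial value. Suppose $Z_N\le e^{BN^2}$ for some constant $B$ at a single point with $\kappa>0$. Then there is a fixed compact region of the $(A,\kappa)$ plane in which $Z_N$ takes negative values for all large $N$. In particular, $N^{-2}\log Z_N$ cannot converge locally uniformly to a finite real function on this half strip.*

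If some solution follows [13] in the weak and strong coupling phases, the negative values must lie in the closure of the mixed region. That region cannot then be described throughout by a real free energy.

### 3.3 The string picture at genus $g\ge1$

At higher genus the singularity at zero area is much milder. For a highest weight $\ell$ with Dynkin labels $n_j$,
$$C_2=\sum_i\ell_i^2+\sum_jj(N-j)\,n_j.\tag{3.10}$$
So $E_R\ge\frac12$ for nontrivial $R$. Moreover,
$$Z_0(t)\le\big(1+\sqrt{2\pi N/t}\big)^N\quad(g=1),\qquad Z_0(t)\le\big(\tfrac{\pi^2}6\big)^{N-1}\big(1+\sqrt{2\pi/t}\big)\quad(g\ge2).$$
The first bound keeps only the first sum in (3.10). The second follows as in the proof of (2.6). Inserting them in the integral for $\zeta$ gives
$$\zeta(K)\le e^{O(N\log N)},\qquad K\le N/2+1.\tag{3.11}$$

We also use the parametrisation of weights in [20]. Let $n=\ell_{\lfloor(N+1)/2\rfloor}$, and let the partitions $Y$ and $Y'$ record the excess of $\ell$ above and below $n$. Then
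$$E_R=\frac S2+\frac VN,\qquad S=|Y|+|Y'|+n^2,\qquad V=k_Y+k_{Y'}+n\big(|Y|-|Y'|\big),\tag{3.12}$$
where $k_Y$ is the total content of $Y$. All triples with $S\le N/2-1$ occur, and $|V|\le S^2$.

At least half of the $\ell_i$ satisfy $|\ell_i|\ge|n|$, and $j(N-j)\ge\frac N2\min(j,N-j)$. Eq. (3.10) therefore gives $E_R\ge S/4$. In particular, $Z_0(t)$ is bounded in $N$ for each $t>0$.

Consider any completion with $\max_k|c_k|\le e^{o(N^2)}$. Call $R$ low if $E_R\le1/\mu$, and high otherwise. Then (2.8) reads
$$Z=\sum_{\rm low}d_R^\chi\,e^{-A\varepsilon(E_R)}+\sum_{k<K}\psi_k\Big(c_k-{\sum_{\rm low}}'d_R^\chi E_R^{-k}\Big)+\sum_{\rm high}d_R^\chi\,r_K(E_R).$$
The primed sum is at most $\mu^{k-K}\zeta(K)$. For high $R$, Taylor's theorem and (2.4) give $|r_K(E)|\le E^{-K}(2/\mu)^Ke^{-A/(3\mu)}$. By (2.4) and (3.11), the last two terms are then $O(e^{-AN^2/(4\kappa)})$.

For nontrivial low $R$ we expand in $\mu$ through order $J-1$. The coefficients are
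$$\psi_j(A,1/E)=\frac1{j!}\,(A\partial_A^2)^je^{-AE}.$$
The remainder is $\mu^J\psi_J(A,\mu')$ for some $\mu'\in[1/E,2/E]$. By (2.4) it is at most $\mu^J(2E)^Je^{-AE/3}$, so the remainders sum to $O(\mu^J)\,Z_0(A/4)$. Restoring the high representations in each coefficient costs $O(e^{-A/(4\mu)})\,Z_0(A/4)$, again by (2.4). Hence:

**Result 5.** *Let $g\ge1$. For every completion with $\max_k|c_k|\le e^{o(N^2)}$ and every $J$,*
$$Z=\sum_{j<J}\frac1{j!}\Big(\frac\kappa{N^2}\Big)^j\big(A\partial_A^2\big)^jZ_0(A)+O(N^{-2J}).\tag{3.13}$$

The canonical completion on the torus meets this condition. In free fermion form,
$$Z_0=\frac{e^{\gamma t}}{N!}\sum_{\sigma\in S_N}\operatorname{sgn}\sigma\prod_{\text{cycles }c}\theta(|c|\,t),\qquad\theta(t)=\sum_{h\in\mathbb Z+\frac{N-1}2}e^{-th^2/(2N)}.$$
For $t\le1/N$ we have $\gamma t=O(N)$. Poisson summation there expresses $Z_0$ as $e^{\gamma t}$ times a polynomial of degree $N$ in $t^{-1/2}$, with coefficients at most $e^{O(N\log N)}$. The error is at most $e^{O(N\log N)}t^{-N/2}e^{-2\pi^2/t}$, and $t^{-N/2}e^{-2\pi^2/t}\le N^{N/2}$. For $t\ge1/N$ we have $Z_0-1\le Z_0(1/N)\,e^{-(t-1/N)/2}$. Eq. (2.10) then gives $|c_k|\le e^{O(N\log N)}$.

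We can now read off the string theory. The area dependence of a Gross–Taylor term [14] is $A^ie^{-AE}/i!$. Here $E$ is half the number of sheets plus the $U(1)$ contribution, and $i$ counts the branch points and other singular points that move freely over the surface.

The operator in (3.13) maps $e^{-AE}$ to the Taylor series in $\mu$ of $e^{-A\varepsilon(E)}$. We extract the coefficient of $h^i$ from $e^{-A(E-h)}$ and from its image, using
$$\varepsilon(E)-\varepsilon(E-h)=\sum_{r\ge1}\frac{\mu^{r-1}h^r}{(1+\mu E)^{r+1}}.$$
This gives the rule
$$\frac{A^i}{i!}\,e^{-AE}\;\longmapsto\;e^{-\frac{AE}{1+\mu E}}\sum_{l}\frac1{l!}\sum_{\substack{r_1+\dots+r_l=i\\ r_a\ge1}}\;\prod_{a=1}^l\frac{A\,\mu^{r_a-1}}{(1+\mu E)^{r_a+1}}.\tag{3.14}$$
The same covers are summed as before, with a dressed Nambu–Goto weight. The $i$ points may now fuse into $l$ clusters. Each cluster is integrated once over the surface, and each fusion costs $\mu=\kappa/N^2$, the same power of $N$ as a handle. This makes precise the "sub-interaction" suggested in [5].

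On the torus, (3.14) gives the true asymptotic expansion of $Z$. The all-order expansion of $Z_0$ and its interpretation in terms of covers are proved in [20], but (3.13) also needs the derivatives of $Z_0$. For $S\le N^{1/4}$ we expand $E_R^je^{-AE_R}$ in powers of $V/N$, with remainders summable against $e^{-AS/2}$. The terms with $S>N^{1/4}$ are smaller than any power of $1/N$, because $E_R\ge S/4$. The expansion can therefore be differentiated term by term.

Odd orders cancel on transposing both partitions and reversing $n$. The first correction on the torus is thus
$$Z=Z_0+\frac{\kappa A}{N^2}\,\partial_A^2\Bigg[\frac{\sum_ne^{-An^2/2}}{\prod_{k\ge1}(1-e^{-kA/2})^2}\Bigg]+O(N^{-4}).$$
For $g\ge2$, Eq. (3.13) holds as stated. Its worldsheet form (3.14) holds to whatever order the undeformed Gross–Taylor series describes $Z_0$ and its derivatives.

## 4 Discussion

For YM$_2$, the integral over frames is an average over a single random area, and the difficulties of the deformed theory all sit where that area vanishes. The exponent $\nu$ in (2.6) fixes the number of subtractions and decides whether the partition function can be positive.

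The same exponent separates the two large $N$ behaviours. For $g\ge1$ it is at most $N/2$, the factor $e^{-AN^2/\kappa}$ suppresses the singularity, and the string expansion survives. On the sphere it is $N^2/2$, and no solution of the flow equation has a finite real free energy at all areas.

Two questions remain. We have classified the constants $c_k$, but have not derived a preferred value from a microscopic definition of the measure in (1.1). The zeta prescription is natural and reproduces [8,9], while (3.9) shows that another choice behaves better at large area. We have also not treated Wilson loops. Applying (2.1) independently to each face of a loop is the natural next step, particularly in the cases $\nu<1$ where positivity is possible.
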